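\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}

\newcommand{\ce}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\mathsf D}
\newcommand{\Rho}{\mathsf P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Powers of the Laplacian via curved Casimirs]{Conformally Invariant Powers of the Laplacian\\ via Curved Casimirs: The Exact Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{conformally invariant differential operators, curved Casimir operator, GJMS operators}

\begin{abstract}
We determine all pairs $(n,k)$ for which a polynomial in the curved Casimir operator of some natural bundle induces a conformally invariant $k$th power of the Laplacian in dimension $n$. This happens if and only if an explicit quadratic Diophantine equation has no solution, or $(n,k)$ is one of the two pairs $(4,2)$ and $(10,3)$ found by \v Cap, Gover and Sou\v cek. In particular, the critical power is not obtained in any even dimension $n\geq6$. We also compute the principal part of their construction for all $n$ and $k$. In dimension six, which they left open, we find the obstruction explicitly and remove it by a tensorial correction of the Casimir operator.
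\end{abstract}
\maketitle

\section{Introduction}
Every natural vector bundle on a conformal manifold carries a curved Casimir operator $\cC$, introduced by \v Cap and Sou\v cek in \cite{CS}. It has order at most one and acts by scalars on irreducible subquotients. When two of these scalars agree, a suitable polynomial in $\cC$ induces an invariant operator between the corresponding subquotients. However, further coincidences of eigenvalues may force this operator to vanish. One can then try to drop a factor from the polynomial, and whether this succeeds is a question about curvature.

For powers of the Laplacian, this was studied by \v Cap, Gover and Sou\v cek in \cite{CGS}. Working in even dimension $n$, they found the principal parts $(n-4)\Delta^2$ and $(n-4)(n-6)(n-10)\Delta^3$, up to non--zero factors. Dropping a factor, they recovered $\Delta^2$ for $n=4$ and $\Delta^3$ for $n=10$. For $\Delta^3$ in dimension six they reduced the problem to the identities $T\circ d=0$ and $\delta\circ T=0$ for a fourth order operator $T$ on one--forms, and left these open. Their four--dimensional construction was extended to Grassmannian structures by N\'avrat \cite{N}.

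In this article we settle the problem for all orders, all dimensions, and all choices of the bundle. Call $(n,k)$ \emph{resonant} if there are integers $\ka\geq0$ and $\ell\geq1$ such that
\begin{equation}\label{res}
k^2=\ka^2+\ell(\ell+n-2),\qquad k-\ka-\ell\in\{0,2,4,\dots\}.
\end{equation}
Our main result, Theorem \ref{2.2}, says that a polynomial in a curved Casimir operator induces an invariant $\Delta^k$ exactly if $(n,k)$ is not resonant or equals $(4,2)$ or $(10,3)$. So the two cases in which a factor was successfully dropped in \cite{CGS} are the only resonant cases that work. The positive half of the result comes from a product formula for the principal part, see Theorem \ref{3.1}. For $n=6$ we show in Theorem \ref{3.8} that
$$
T(df)_a=2^{15}\,W_{acde}W^{bcde}\nabla_bf,
$$
where $W$ is the Weyl curvature. Thus the question from \cite{CGS} has a negative answer. We also show that the proposed construction does work after adding a term quadratic in curvature to $\cC$.

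These are results about the Casimir construction; the existence problem for the operators themselves has long been solved. Invariant powers $\Delta^k$ exist if $n$ is odd or $k\leq n/2$ by \cite{GJMS}, and in no other case by \cite{GH}. Other constructions are given in \cite{ES,GP}. As in \cite{GH}, we detect obstructions by perturbing a flat metric. In the critical case a first order perturbation is not what we use: we go to second order by means of a Kaluza--Klein ansatz over a plane wave.

\section{The curved Casimir operator on symmetric tractors}\label{2}

\subsection{Tractors and curved Casimirs}\label{2.1}
We use the notation of \cite{CGS} for conformal manifolds of dimension $n\geq3$ and any signature. We fix $k\geq1$ and put
$$
m=n/2,\qquad w=k-m,\qquad \Delta=\nabla^a\nabla_a.
$$
Note that $m$ need not be an integer. We write $(x)_r=x(x+1)\cdots(x+r-1)$ and $[x]_r=x(x-1)\cdots(x-r+1)$.

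The structure group of the Cartan bundle is $P=G_0\ltimes\exp(\mathfrak p_+)$, where $G_0=CSO(p,q)$ and $\mathfrak p_+\cong\mathbb R^{n*}$. A \emph{natural bundle} is one associated to a finite dimensional representation of $P$ which is completely reducible under $G_0$. A metric in the conformal class allows us to write standard tractors as $\sigma Y+\mu_aZ^a+\rho X$, and a one--form $\ph$ acts by
\begin{equation}\label{action}
\ph\bullet Y=-\ph_aZ^a,\qquad \ph\bullet Z^a=\ph^aX,\qquad\ph\bullet X=0.
\end{equation}
The tractor connection is $\nabla^{\cT}_\xi=\nabla_\xi+\xi\bullet-\Rho(\xi)\bullet$, where $\Rho$ is the Schouten tensor.

We need three facts about $\cC$. First, it commutes with all bundle maps induced by $P$--homomorphisms \cite[Proposition 3.1]{CS}. Second, it acts by a scalar on each irreducible bundle \cite[Theorem 3.4]{CS}. On $S^\ell_0\ce_a[u]$ this scalar is $(u-\ell)(u-\ell+n)+\ell(\ell+n-2)$, for either parity of $n$. Third, by \cite[Proposition 2.2]{CGS}, on a weighted tractor bundle we have
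\begin{equation}\label{cas}
\cC s=\be(s)-2\textstyle\sum_\alpha\ph^\alpha\bullet\big(\nabla_{\xi_\alpha}s-\Rho(\xi_\alpha)\bullet s\big).
\end{equation}
Here $\xi_\alpha$ and $\ph^\alpha$ are dual frames, and $\be$ multiplies each irreducible component by its scalar.

\subsection{The construction principle and its range}\label{2.2}
We say that $\Delta^k$ is \emph{Casimir constructible} in a given signature if there are a natural bundle $\mathcal W$, a surjection $\pi:\mathcal W\to\ce[k-m]$ and an injection $\jmath:\ce[-k-m]\to\mathcal W$ induced by $P$--homomorphisms, and a real polynomial $F$, such that
$$
F(\cC)=\jmath\circ L\circ\pi
$$
on every conformal manifold of that signature, for an operator $L$ whose principal part is a non--zero constant multiple of $\Delta^k$. Since $\mathcal W$ may be any subquotient of the tensor product of a tractor bundle and a tensor bundle, this covers the scheme of \cite[2.3]{CGS}, with or without dropped factors.

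\begin{thm*}
Let $n\geq3$ and $k\geq1$. In any signature, $\Delta^k$ is Casimir constructible in dimension $n$ if and only if $(n,k)$ is not resonant or $(n,k)\in\{(4,2),(10,3)\}$.
\end{thm*}

The proof will be completed in \ref{3.7}. Let us first look at the condition \eqref{res}. It implies $n\leq k^2+1$ and, since $k\geq\ka+\ell$, also
\begin{equation}\label{kappa}
\ka\leq m-1.
\end{equation}
For even $n$ and $k\geq m$ there is always the solution $(\ka,\ell)=(m-1,k-m+1)$. The resonant dimensions for small $k$ are as follows.
$$
\begin{array}{c|c|c|c|c}
k&2&3&4&5\\\hline
n&4&4,6,10&4,6,8,16&4,6,8,10,12,22,26
\end{array}
$$
For odd $n$ put $\nu=\ell+m-1$. Then \eqref{res} gives $(\nu-k)(\nu+k)=(m-1)^2-\ka^2>0$, so $\nu-k\geq\frac12$ and $k<(m-1)^2$. Hence in each odd dimension all but finitely many powers are Casimir constructible. One gets all powers for $n=3$ and $n=5$, and all except $\Delta^6$ for $n=7$.

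\subsection{Reduction to a single bundle}\label{2.3}
Let $\cT=S^k_0\ce^A[-m]$, with its natural filtration $\cT=\cT^0\supset\dots\supset\cT^{2k}$. Then $\cT/\cT^1=\ce[k-m]$ and $\cT^{2k}=\ce[-k-m]$.

\begin{lem*}
If $\Delta^k$ is Casimir constructible in one signature, then it is Casimir constructible with $\mathcal W=\cT$, and with the same polynomial, in all signatures of the same dimension.
\end{lem*}
\begin{proof}
Let $\mathbb W$ be the representation inducing $\mathcal W$. Choose a $G_0$--invariant line $\mathbb Rx_0$ complementary to $\ker\pi$, and put $\mathbb W'=S(\mathfrak p_+)x_0$. This is a $P$--submodule, graded by the action of the centre of $G_0$. By naturality, $F(\cC)$ preserves the sections of the corresponding subbundle. Since $L\neq0$, the image of $\jmath$ lies in $\mathbb W'$, necessarily in degree $2k$.

Let $\chi$ be a $G_0$--equivariant left inverse of $\jmath$ on $\mathbb W'$, and put $\mathbb W''=\{x\in\mathbb W':\chi(S(\mathfrak p_+)x)=0\}$. This is a graded $P$--submodule which contains neither $x_0$ nor the image of $\jmath$. So the identity $F(\cC)=\jmath\circ L\circ\pi$ descends to $\mathbb W'/\mathbb W''$.

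Now $\mathbb W'/\mathbb W''$ is the quotient of $S(\mathfrak p_+)\otimes\mathbb Rx_0$ by the largest submodule annihilated by a certain non--zero $SO(p,q)$--invariant functional supported on $S^{2k}\mathfrak p_+$. Such a functional is unique up to scale, so this quotient does not depend on $\mathbb W$. Apply the same algebraic construction to the representation inducing $\cT$. Up to a twist, this is an irreducible representation of $\mathfrak{so}(p+1,q+1)$. Hence it is generated under $\mathfrak p_+$ by its top component, and its $\mathfrak p_+$--invariants form its bottom component. So in this case $\mathbb W'$ is everything and $\mathbb W''=0$. This shows that we may take $\mathcal W=\cT$.

By \eqref{cas}, the required identity on $\cT$ amounts in coordinates to a system of rational identities in the jets of the metric. If these hold on the open set of jets of one signature, they hold for all signatures.
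\end{proof}

\subsection{A formula for the curved Casimir operator}\label{2.4}
We write symmetric tensors as polynomials in a tangent vector $Z$, as for example in \cite{HW}, and put
$$
\D=Z^a\nabla_a,\qquad\dv=\nabla^a\partial_{Z^a},\qquad\tr=g^{ab}\partial_{Z^a}\partial_{Z^b}.
$$
The operator $\D$ is differentiation along the geodesic flow, so it is a derivation which annihilates $|Z|^2$. If $A$ is tracefree of rank $r$, then
$$
\D A=\D_+A+|Z|^2\D_-A,\qquad\D_-A=\tfrac1{n+2r-2}\dv A,
$$
with $\D_\pm A$ tracefree of rank $r\pm1$.

Sections of $\cT$ are polynomials of degree $k$ in $Y,Z^a,X$ modulo $2XY+|Z|^2$. We write them uniquely as
\begin{equation}\label{slots}
s=\sum_{0\leq j\leq i\leq k}[k]_i\,(-2)^j\,[k+m-1]_j\;Y^{k-i}X^js_{i,j},
\end{equation}
where $s_{i,j}$ is a section of $S_0^{i-j}\ce_a[w-2j]$. We call $(i,j)$ a \emph{slot} and $i+j$ its \emph{level}. Thus $\cT^r$ consists of the slots of level at least $r$. Components outside the range in \eqref{slots} are zero by convention.

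Let $\be_{i,j}$ be the Casimir eigenvalue of the slot $(i,j)$, and put $\be_0=\be_{0,0}$ and $\la_{i,j}=\frac12(\be_0-\be_{i,j})$. With $\ka=i+j-k$ and $\ell=i-j$, we get from \ref{2.1}
\begin{equation}\label{lambda}
\begin{aligned}
\la_{i,j}&=\tfrac12\big(k^2-\ka^2-\ell(\ell+n-2)\big)\\
&=i(k-m+1-i)+j(k+m-1-j).
\end{aligned}
\end{equation}
Hence $(n,k)$ is resonant if and only if $\la_{i,j}=0$ for a slot other than $(0,0)$ and $(k,k)$.

\begin{prop*}
Put $\cK=\frac12(\cC-\be_0)$. Up to a tensorial term which is linear in $\Rho$ and raises the level by two,
\begin{equation}\label{K}
(\cK s)_{i,j}=-\la_{i,j}s_{i,j}+\D_+s_{i-1,j}+\D_-s_{i,j-1}.
\end{equation}
\end{prop*}
\begin{proof}
By \eqref{action} we have $-\sum\ph^\alpha\bullet\nabla_{\xi_\alpha}=\D\partial_Y-X\dv$. Using $|Z|^2=-2XY$, we see that this maps $Y^{k-i}X^jA$, with $A$ tracefree of rank $i-j$, to
$$
(k-i)Y^{k-i-1}X^j\D_+A-2(k+m-1-j)Y^{k-i}X^{j+1}\D_-A.
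$$
The two coefficients are absorbed by the normalisation in \eqref{slots}.
\end{proof}

We call a polynomial $F$ \emph{admissible} if on all conformal $n$--manifolds $F(\cK)$ vanishes on $\Ga(\cT^1)$, has values in $\Ga(\cT^{2k})$, and induces an operator whose principal part is a non--zero multiple of $\Delta^k$. By Lemma \ref{2.3}, we have to decide when an admissible polynomial exists.

\subsection{Two recursions}\label{2.5}
Let $\mu$ be a constant one--form on flat space with $|\mu|^2=1$, and let $E$ be the exponential of a linear function with differential $\mu$. We call a tensor field \emph{exponential} if it is the product of $E$ and a constant tensor, and we suppress the factor $E$. On such fields $\D$ is multiplication by $\mu=\mu_aZ^a$. For tracefree tensors of rank $r$ put
$$
\langle A,B\rangle=\frac{A(\partial)B}{2^r(m)_r},
$$
where $A(\partial)$ is obtained by substituting $g^{ab}\partial_{Z^b}$ for $Z^a$. It follows from the definitions that $\langle\D_+A,B\rangle=\langle A,\D_-B\rangle$ for exponential fields.

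Let $e_0$ be tracefree of rank $\ell\geq0$ with $\D_-e_0=0$. Put $e_r=\D_+^re_0$ and $\nu=\ell+m-1$. By the classical description of spherical harmonics, $e_r$ is the product of $e_0$ and a homogenised monic Gegenbauer polynomial of index $\nu$. The generating function and the recursion for these polynomials read
\begin{gather}
\mathcal G:=e_0\,\big(1-2x\mu+x^2|Z|^2\big)^{-\nu}=\sum_{r\geq0}\frac{2^r(\nu)_r}{r!}\,x^re_r,\label{gen}\\
\D_-e_r=\gamma_re_{r-1},\qquad\gamma_r=\frac{r(r+2\nu-1)}{4(r+\nu)(r+\nu-1)}\qquad(r\geq1).\label{gamma}
\end{gather}
Comparing symbols, the case $\ell=0$ shows that $\D_-\D_+^rf=\gamma_r\D_+^{r-1}\Delta f$, with $\nu=m-1$, for every function $f$ on flat space.

The following numbers will give both right and left eigenvectors for \eqref{K}. For $0\leq j\leq i$ put
$$
c_{i,j}(\nu,\ka)=\frac1{4^j\,(i-j)!\,j!\,[\ka-\nu-1]_i\,[\ka-1]_j\,(\nu+i-j+1)_j},
$$
and put $c_{i,j}=0$ otherwise.

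\begin{lem*}
For $0\leq j\leq i$ we have, as rational functions of $\nu$ and $\ka$,
$$
\big(i(\ka-\nu-i)+j(\ka+\nu-j)\big)c_{i,j}=c_{i-1,j}+\gamma_{i-j+1}c_{i,j-1}.
$$
\end{lem*}
\begin{proof}
Put $r=i-j$. Divided by $c_{i,j}$, the two terms on the right are
$$
\frac{r(\ka-\nu-i)(\nu+i)}{\nu+r}\qquad\text{and}\qquad\frac{j(\ka-j)(r+2\nu)}{\nu+r}.
$$
Their sum is $\ka(i+j)-\nu r-i^2-j^2$, as required.
\end{proof}

\section{Powers of the Laplacian}\label{3}
We first treat the non--resonant case. The resonances then fall into three kinds, which need different arguments: those with $\ka>0$ at non--critical order, those with $\ka=0$, and the one at the critical order $k=m$.

\subsection{The principal part}\label{3.1}
Consider $\prod_{(i,j)\neq(0,0)}(\cC-\be_{i,j})$. The factors belonging to level $r$ together map $\Ga(\cT^r)$ to $\Ga(\cT^{r+1})$, and $\be_{k,k}=\be_0$. So the product vanishes on $\Ga(\cT^1)$ and has values in $\Ga(\cT^{2k})$. It therefore maps $fY^k+\cdots$ to $(L_kf)X^k$ for an invariant operator $L_k$. For $k=2,3$ this is the operator of \cite{CGS}.

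\begin{thm*}
For all $n\geq3$ and $k\geq1$, the principal part of $L_k$ is
$$
(-1)^k\,4k^2\prod_{\substack{1\leq j\leq i\leq k\\ j<k}}(2\la_{i,j})\;\Delta^k.
$$
In particular, $\Delta^k$ is Casimir constructible if $(n,k)$ is not resonant.
\end{thm*}
\begin{proof}
The terms involving $\Rho$ do not contribute in order $2k$, so we may work on flat space. There $\cK$ preserves the space of sections whose components are constant multiples of $\D_+^{i-j}\Delta^jf$. It acts on the constants by a matrix which is rational in $m$ and regular for $m>1$. We may thus treat $m$ as a variable and assume that $[w]_k\neq0$.

Define $s$ by $s_{k,k}=0$ and
\begin{equation}\label{flat}
s_{i,j}=c_{i,j}(m-1,k)\,\D_+^{i-j}\Delta^jf\qquad(j<k).
\end{equation}
By Lemma \ref{2.5}, the only non--zero component of $\cK s$ is $(\cK s)_{k,k}=\gamma_1c_{k,k-1}\Delta^kf$. Here $\gamma_1=1/(2m)$, and the normalising factor of this slot in \eqref{slots} is $k!(-2)^k(m)_k$. Hence
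\begin{equation}\label{Ks}
(\cC-\be_0)s=\frac{(-1)^k4k^2}{2^kk!\,[w]_k}\,(\Delta^kf)X^k.
\end{equation}
Each remaining factor $\cC-\be_{i,j}$ multiplies this by $2\la_{i,j}$. Since $\prod_{i=1}^k2\la_{i,0}=2^kk![w]_k$, the result follows.
\end{proof}

For $k=3$ the product in the theorem is $128(4-n)(6-n)(10-n)$, in agreement with \cite[3.3]{CGS}.

\subsection{The multiplicity of the top eigenvalue}\label{3.2}
By the main theorem of \cite{GH}, for even $n\geq4$ and $k>m$ there is no conformally invariant natural operator between densities with principal part $\Delta^k$. So until the end of \ref{3.7} we assume that $n$ is odd or $k\leq m$, and that $F$ is admissible. In particular, $w$ is not a positive integer.

\begin{lem*}
The polynomial $F$ vanishes at $0$ to order exactly one if $k\neq m$, and to order exactly two if $k=m$.
\end{lem*}
\begin{proof}
We work on flat space. If $k\neq m$, then $[w]_k\neq0$, and the section \eqref{flat} satisfies $s_{0,0}=f$ and $\cK^2s=0$. Thus $F(\cK)s=F(0)s+F'(0)\cK s$, and admissibility gives $F(0)=0$ and $F'(0)\neq0$.

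For $k=m$, multiply the constants in \eqref{flat} by $w$ and let $m$ tend to $k$. We get a section $s'$ of $\cT^1$ with $s'_{1,0}=\D f$. By \eqref{Ks}, $\cK s'$ is a non--zero multiple of $(\Delta^kf)X^k$. So $\cK^2s'=0$, and $F(\cK)s'=0$ implies $F(0)=F'(0)=0$.

The centre of the enveloping algebra of $\mathfrak{so}(p+1,q+1)$ acts on sections over flat space. This action commutes with $\cK$ and preserves the filtration. On the slot $(i,j)$ it is given by the infinitesimal character with parameter
$$
(k-i-j,\ i-j+m-1,\ m-2,\dots,1,0).
$$
For $k=m$, this is conjugate to the parameter of the top slot exactly in the levels $0$, $1$, $2k-1$ and $2k$. Choose a central element which acts as $1$ on these four slots and as $0$ on all others, and let $\Pi$ be its $2k$th power. Then $\Pi$ maps $\Ga(\cT^2)$ to $\Ga(\cT^{2k-1})$, on which $\cK^2$ vanishes. Since $\cK(fY^k)-s'\in\Ga(\cT^2)$, we obtain $\cK^3\Pi(fY^k)=0$. But the top component of $\Pi(fY^k)$ is $f$. So if $F''(0)$ were zero, $F(\cK)$ would induce the zero operator.
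\end{proof}

\subsection{An obstruction on flat space}\label{3.3}
Fix a solution $(\ka,\ell)$ of \eqref{res}, and let $(I,J)$ be the slot with $I-J=\ell$ and $I+J=k+\ka$. Then $\la_{I,J}=\la_{I-\ka,J-\ka}=0$. Put $\nu=\ell+m-1$ and choose $e_0$ of rank $\ell$ as in \ref{2.5}. For a section $s$ with exponential components, define
$$
\Lambda(s)=\sum_{i,j}c_{i,j}(\nu,\ka)\,\langle s_{I-j,J-i},e_{i-j}\rangle.
$$
The sum is over $0\leq j\leq i\leq J$, with the further restriction $j<\ka$ if $\ka>0$. Since $\ka<\nu$ by \eqref{kappa}, all these coefficients are finite and non--zero.

\begin{lem*}
Let $s$ have exponential components. If $\ka>0$, assume that $s_{i,j}=0$ whenever $i\leq I-\ka$ and $j\leq J-\ka$. Then $\Lambda(\cK s)=0$.
\end{lem*}
\begin{proof}
From \eqref{lambda} and $\la_{I,J}=0$ we get $\la_{I-j,J-i}=i(\ka-\nu-i)+j(\ka+\nu-j)$. Insert \eqref{K} into $\Lambda$ and move $\D_\pm$ to the other side of the pairing. The components $s_{I-j,J-i}$ with $j=i+1$ drop out because $\D_-e_0=0$. Those with $0<\ka=j\leq i$ vanish by assumption. For the remaining ones, the coefficient of $\langle s_{I-j,J-i},e_{i-j}\rangle$ is
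$$
-\la_{I-j,J-i}\,c_{i,j}+c_{i-1,j}+\gamma_{i-j+1}c_{i,j-1},
$$
which is zero by Lemma \ref{2.5}.
\end{proof}

\begin{prop*}
If $k\neq m$ and an admissible polynomial exists, then \eqref{res} has no solution with $\ka>0$.
\end{prop*}
\begin{proof}
Suppose that $\ka>0$, and take $e_0\neq0$ on Euclidean space. Let $s$ have the single component $e_0$, in the slot $(I-\ka,J-\ka)$. Then $s\in\Ga(\cT^1)$, and $\cK s$ has the single component $e_1$, in the slot $(I-\ka+1,J-\ka)$. By Lemma \ref{3.2} we have $F(x)=xF_1(x)$ with $F_1(0)\neq0$. The lemma above applies to $\tilde s=F_1(\cK)s-F_1(0)s$. Since $F(\cK)s=0$, it gives
$$
0=\Lambda(\cK\tilde s)=-F_1(0)\,c_{\ka,\ka-1}\langle e_1,e_1\rangle,
$$
which is a contradiction.
\end{proof}

\subsection{A family of plane waves}\label{3.4}
Two cases remain to be studied:
\begin{itemize}
\item[(A)] $k\neq m$ and $\ka=0$;
\item[(B)] $k=m\geq3$ and $(\ka,\ell)=(m-1,1)$.
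\end{itemize}
In case (A), \eqref{res} gives $k\geq\ell+2$ and hence $n>6$. So in both cases $n\geq6$ and $N:=J-1\geq0$.

In coordinates $u,v,z,z',x_1,\dots,x_{n-4}$, and for a real parameter $\eta$, put
\begin{gather*}
U=du,\qquad V=dv,\qquad\zeta=dz,\qquad\omega=dz'+2\eta e^udz,\\
g_\eta=4UV+2\zeta\omega+2dx_1dx_2+\textstyle\sum_{r\geq3}dx_r^2.
\end{gather*}
The metric $g_0$ is flat. The only non--zero Christoffel symbols of $g_\eta$ are $\Ga^v_{zz}=-\eta e^u$ and $\Ga^{z'}_{uz}=\Ga^{z'}_{zu}=2\eta e^u$. Hence $g_\eta$ is Ricci flat, and
\begin{equation}\label{wave}
\D U=\D\zeta=0,\qquad\D V=\eta e^u\zeta^2,\qquad\D\omega=-2\eta e^uU\zeta.
\end{equation}
We express all tensors in this coframe, in which the metric does not depend on $\eta$. On polynomials in $U,V,\zeta,\omega$ we have $\tr=\partial_U\partial_V+2\partial_\zeta\partial_\omega$.

Write $F(x)=F'(0)x+x^2F_2(x)$. For a one--form $\psi$, let $\hat\psi$ be the section of $\cT$ with the single component $\psi$, in the slot $(1,0)$.

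\begin{lem*}
Let $\psi=e^vV$ or $\psi=e^v\omega$, and put $s=F_2(\cK)\hat\psi$, computed for $g_\eta$. Then $s_{1,0}=F_2(-w)\psi$ with $F_2(-w)\neq0$, and
\begin{equation}\label{star}
(\cK s)_{i,j}=0\qquad\text{for }2\leq i+j<2k.
\end{equation}
\end{lem*}
\begin{proof}
The formula for $s_{1,0}$ holds since $\la_{1,0}=w$. For any Ricci flat metric and any exact form $\psi=\D f$ we have $\cK(fY^k)=\hat\psi$, so
$$
F(\cK)(fY^k)=F'(0)\hat\psi+\cK F_2(\cK)\hat\psi.
$$
The left hand side is a section of $\cT^{2k}$. This proves \eqref{star} for exact forms, in particular for $e^vV$. In level one it gives $F'(0)=wF_2(-w)$. Together with Lemma \ref{3.2}, this shows that $F_2(-w)\neq0$ for $w\neq0$. For $w=0$ we have $F_2(0)=\frac12F''(0)\neq0$ by the same lemma.

Now let $\psi=e^v\omega$. By \eqref{wave},
\begin{align*}
\D\psi&=e^v(V\omega-2\eta e^uU\zeta),\\
\D^2\psi&=e^v\big(V^2\omega+\eta e^u(\zeta^2\omega-4UV\zeta-2U^2\zeta)\big).
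\end{align*}
Both are tracefree. As $g_\eta$ is Ricci flat, this means that $\nabla^c\psi_c=0$ and $\Delta\psi=0$. Consider the metrics $g_\eta+2t\,dx_1\psi$. The form $dx_1$ is parallel for $g_\eta$, and its contractions with $\psi$ and the derivatives of $\psi$ vanish. So the $t$--derivative of the Ricci tensor at $t=0$ is a multiple of the symmetric product of $dx_1$ with $\nabla^c(\nabla_a\psi_c-\nabla_c\psi_a)=0$. Thus $\Rho=O(t^2)$.

By the first part of the proof, \eqref{star} holds for these metrics and the exact form $dx_2$ up to $O(t^2)$. Up to $O(t^2)$, the left hand side of \eqref{star} is a linear combination of non--empty words in $\D_\pm$, applied to the one--form in question. But $dx_2+t\psi$ is dual to the Killing field $\partial/\partial x_1$, so it is annihilated by $\D_+$ and $\D_-$. Hence \eqref{star} holds for $t\psi$ up to $O(t^2)$. Dividing by $t$ and putting $t=0$ completes the proof.
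\end{proof}

\subsection{Computing the obstruction}\label{3.5}
We now turn \eqref{star} into a numerical condition. For a function $\ph$ of an integer $h$ put
$$
\mathbb E_r[\ph(h)]=\sum_{h=0}^r\binom rh\frac{(\nu)_h(\nu)_{r-h}}{(2\nu)_r}\,\ph(h).
$$
The weights are positive, add up to one, and are invariant under $h\mapsto r-h$. For $Q=(1-x)(1-xy)$ we have
\begin{equation}\label{Q}
Q^{-\nu}=\sum_{r\geq0}\frac{(2\nu)_r}{r!}\,\mathbb E_r[y^h]\,x^r.
\end{equation}
We define $\epsilon$ and $\theta_r$ by
$$
\begin{array}{lll}
\epsilon=0,&\quad\theta_r=\mathbb E_r\big[1/(h+2)_\ell\big]&\quad\text{if }\ell\geq2,\\[3pt]
\epsilon=1,&\quad\theta_r=\mathbb E_r\big[2(r+3)/(h+2)\big]-3&\quad\text{if }\ell=1,
\end{array}
$$
and, with $\theta_{-1}=0$, we put
$$
\Theta_r=\frac{r+\ell+2-\epsilon}{\nu+r+1}\,\theta_r-\frac r{\nu+r}\,\theta_{r-1}.
$$

\begin{prop*}
In cases (A) and (B), the existence of an admissible polynomial implies
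\begin{equation}\label{Omega}
\sum_{r=0}^N\frac{(-1)^r\,(2\nu)_r\,\Theta_r}{r!\,(N-r)!\,[\ka-1]_{N-r}\,(\nu)_r\,(\ell+1-w)_r\,(r+2)^\epsilon}=0.
\end{equation}
\end{prop*}
\begin{proof}
We use \ref{2.5} for the flat metric $g_0$, with $E=e^{u+v}$ and $\mu=U+V$. For $\ell\geq2$ we take $\phi=e^v$ and $e_0=(U-V+\omega+\frac12\zeta)^\ell$. For $\ell=1$ we take $\phi=e^v\omega$ and $e_0=\omega$. In both cases $e_0$ is a power of a null covector orthogonal to $\mu$, so it is tracefree and $\D_-e_0=0$. Let $s$ be the section of Lemma \ref{3.4} for $\psi=\D^{1-\epsilon}\phi$, divided by $F_2(-w)$. A dot will denote the $\eta$--derivative at $\eta=0$.

\emph{Step 1: applying $\Lambda$.} Since $\la_{i,0}=-i(i-1-w)$, equation \eqref{star} gives
\begin{equation}\label{edge}
s_{i,0}=\frac{(-1)^{i-1}}{i!\,(1-w)_{i-1}}\,\D_+^{i-1}\psi.
\end{equation}
For $\eta=0$, all the tensors $\D^r\psi=V^r\psi$ are tracefree. So every word containing $\D_-$ annihilates $\psi$, and $s_{i,j}=0$ for $j\geq1$. Let $\sigma$ be the section over flat space with $\sigma_{i,0}=0$ and $\sigma_{i,j}=\dot s_{i,j}$ for $j\geq1$. Its components are exponential by \eqref{wave}. Differentiating \eqref{star}, we see that $(\cK\sigma)_{i,1}=-(\D_-s_{i,0})\dot{}\,$, and that all other components of $\cK\sigma$ of level less than $2k$ vanish. Lemma \ref{3.3} applies to $\sigma$, since in case (B) we have $J-\ka=0$. It yields
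\begin{equation}\label{sum}
\sum_{r=0}^Nc_{N,N-r}(\nu,\ka)\,\big\langle(\D_-s_{r+\ell+1,0})\dot{}\,,e_r\big\rangle=0.
\end{equation}

\emph{Step 2: reduction to traces.} Define tracefree tensors $A_i$ of rank $i-2$ by $\D^{i-1}\psi\equiv\D_+^{i-1}\psi+|Z|^2A_i$ modulo $|Z|^4$. They vanish for $\eta=0$. Applying $\D$ and $\tr$ to the definition, we get
\begin{gather}
\D_-\D_+^{i-1}\psi=A_{i+1}-\D_+A_i,\label{A1}\\
\tr\D^{i-\epsilon}\phi\equiv4(m+i-2)A_i\quad\text{modulo }|Z|^2.\label{A2}
\end{gather}
We collect the traces in the formal series $\tau=E^{-1}(\tr e^{\D}\phi)\dot{}\,$. Put $\chi(U)=\int_0^1(1-y)e^{yU}dy$. The map $e^{\D}$ is multiplicative, and by \eqref{wave}
$$
e^{\D}v=v+V+\eta e^u\zeta^2\chi(U),\qquad e^{\D}\omega=\omega-2\eta e^u\zeta(e^U-1).
$$
Therefore
$$
\tau=\begin{cases}e^V\zeta^2\chi'(U)&\text{if }\ell\geq2,\\
e^V\big(\omega\zeta^2\chi'(U)+4\zeta\chi(U)-2\zeta e^U\big)&\text{if }\ell=1.\end{cases}
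$$

\emph{Step 3: pairing with the $e_r$.} We claim that, with $\mathcal G$ as in \eqref{gen},
\begin{equation}\label{pair}
\tau(\partial)\mathcal G\big|_{Z=0}=C\sum_{r\geq0}\frac{(2\nu)_r}{r!}\,\theta_rx^r\qquad\text{for a constant }C\neq0.
\end{equation}
In $\tau(\partial)$, the variables $U,V,\zeta,\omega$ are replaced by $\frac12\partial_V,\frac12\partial_U,\partial_\omega,\partial_\zeta$. So the factor $e^{V+yU}$ amounts to evaluation at $U=\frac12$, $V=\frac y2$, with all other variables zero. At this point $1-2x\mu+x^2|Z|^2=Q$. For $\ell\geq2$ the left hand side of \eqref{pair} is thus
$$
2^{2-\ell}\ell(\ell-1)\int_0^1y(1-y)^{\ell-1}Q^{-\nu}dy.
$$
The claim follows from \eqref{Q} and $\int_0^1y^{h+1}(1-y)^{\ell-1}dy=(\ell-1)!/(h+2)_\ell$. For $\ell=1$ the left hand side is
$$
\int_0^1\big(-4\nu x^2y(1-y)Q^{-\nu-1}+4(1-y)Q^{-\nu}\big)dy-2Q^{-\nu}\big|_{y=1}.
$$
Now $\nu x^2(1-y)Q^{-\nu-1}=(x\partial_x-(1+y)\partial_y)Q^{-\nu}$. So a monomial $x^ry^h$ in \eqref{Q} contributes $x^r$ times
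$$
-4\Big(\frac{r-h}{h+2}-\frac h{h+1}\Big)+\frac4{h+1}-\frac4{h+2}-2=6-\frac{4(r+3)}{h+2},
$$
and the claim holds with $C=-2$.

\emph{Step 4: collecting the factors.} Multiples of $|Z|^2$ pair to zero with $e_r$, and $(m)_{r+\ell}=(m)_\ell(\nu+1)_r$. Hence \eqref{gen}, \eqref{A2} and \eqref{pair} give
$$
\langle\dot A_{r+\ell+2},e_r\rangle=C'\,\frac{(r+\ell+2-\epsilon)!\,(2\nu)_r}{4^r(\nu)_r(\nu+1)_{r+1}}\,\theta_r,
$$
with $C'\neq0$ independent of $r$. By \eqref{A1} and \eqref{gamma}, it follows that
$$
\big\langle(\D_-\D_+^{r+\ell}\psi)\dot{}\,,e_r\big\rangle=C'\,\frac{(r+\ell+1-\epsilon)!\,(2\nu)_r}{4^r(\nu)_r(\nu+1)_r}\,\Theta_r.
$$
Up to non--zero factors independent of $r$, the number $c_{N,N-r}$ and the coefficient in \eqref{edge} for $i=r+\ell+1$ are, respectively,
$$
\frac{4^r(\nu+1)_r}{r!\,(N-r)!\,[\ka-1]_{N-r}}\qquad\text{and}\qquad\frac{(-1)^r}{(r+\ell+1)!\,(\ell+1-w)_r}.
$$
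Inserting all this into \eqref{sum}, we obtain \eqref{Omega}.
\end{proof}

\subsection{Resonances in the middle level}\label{3.6}
In case (A) there is no cancellation in \eqref{Omega}.

\begin{prop*}
If an admissible polynomial exists in case (A), then $(n,k)=(10,3)$.
\end{prop*}
\begin{proof}
We have $k^2=\nu^2-(m-1)^2<\nu^2$, so $w<\ell-1$ and $(\ell+1-w)_r>0$. Moreover $[-1]_{N-r}=(-1)^{N-r}(N-r)!$. Hence the coefficients of all the $\Theta_r$ in \eqref{Omega} have the sign $(-1)^N$. To find the sign of $\Theta_r$ we use the identity
$$
r\,\mathbb E_{r-1}[\ph(h)]=\mathbb E_r\big[h\ph(h-1)+(r-h)\ph(h)\big],
$$
which follows by comparing the coefficients of $\ph(h)$.

For $\ell\geq2$ it gives
$$
r\theta_{r-1}=\mathbb E_r\Big[\Big(r+\frac{\ell h}{h+1}\Big)\frac1{(h+2)_\ell}\Big]<(r+\ell)\theta_r.
$$
As $\nu>\ell$, we have $\frac{r+\ell+2}{\nu+r+1}>\frac{r+\ell}{\nu+r}$. So $\Theta_r>0$ for all $r\geq0$, contradicting \eqref{Omega}.

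For $\ell=1$ we have $\theta_0=0$, and for $r\geq1$ the identity gives
$$
\theta_r-\theta_{r-1}=\frac2r\,\mathbb E_r\Big[\frac{r-2h}{(h+1)(h+2)}\Big].
$$
Pairing $h$ with $r-h$ shows that this is positive. Since $\frac{r+2}{\nu+r+1}>\frac r{\nu+r}$, we get $\Theta_0=0$ and $\Theta_r>0$ for $r\geq1$. So \eqref{Omega} forces $N=0$. This means that $(I,J)=(2,1)$, so $k=3$ and $n=10$.
\end{proof}

\subsection{The critical powers}\label{3.7}
In case (B) the signs in \eqref{Omega} alternate, but the sum can be evaluated. Here $\nu=m\geq3$, $N=\ka-1=\nu-2$, $w=0$ and $\ell=\epsilon=1$. Since $[N]_{N-r}=N!/r!$, the sum in \eqref{Omega} equals $1/(N!\,\nu!)$ times the sum in the next lemma.

\begin{lem*}
For $\ell=1$ and every integer $\nu\geq3$,
$$
\sum_{r=0}^{\nu-2}(-1)^r\binom\nu{r+2}\frac{(2\nu)_r}{(\nu)_r}\,\Theta_r=-\frac{2(\nu-2)}{2\nu-1}.
$$
\end{lem*}
\begin{proof}
The polynomial $b(t)=\prod_{i=\nu}^{2\nu-3}(1+t/i)$ has degree $\nu-2$. It satisfies $b(t)=(2\nu-2)_t/(\nu)_t$ for integers $t\geq0$, and $b(-1)=\frac{\nu-1}{2\nu-3}$. Define numbers $a(t)$ by
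$$
\Sigma(x):=(1-x)^{-\nu}\int_0^xy(1-y)^{-\nu}dy=\sum_{t\geq0}\frac{(\nu)_t}{t!}\,a(t)x^t.
$$
Then $a(0)=a(1)=0$, and the coefficient of $x^{r+2}$ in $\Sigma$ is $\frac{(2\nu)_r}{r!}\mathbb E_r[\frac1{h+2}]$. The equation $(1-x)\Sigma'-\nu\Sigma=x(1-x)^{1-2\nu}$ gives
$$
a(t)-a(t-1)=\frac{(t-1)\,b(t)}{(2\nu-2)(2\nu+t-3)}.
$$
The right hand side is a polynomial of degree $\nu-2$. So $a$ is a polynomial of degree $\nu-1$, and $a'(1)-a'(0)=\frac1{\nu(2\nu-2)}$. Put
\begin{align*}
q(t)&=2(t+1)a(t)-\frac{3t(t-1)\,b(t)}{(2\nu-2)(2\nu-1)},\\
R(t)&=\frac{(\nu+t-2)q(t)-(2\nu+t-3)q(t-1)}{t-1}.
\end{align*}
For integers $r\geq0$ we have $q(r+2)=(r+1)(r+2)\frac{(2\nu)_r}{(\nu)_{r+2}}\theta_r$, and therefore $R(r+2)=\frac{(2\nu)_r}{(\nu)_r}\Theta_r$.

Since $q$ has degree at most $\nu$ and $q(0)=q(1)=0$, the numerator of $R$ has degree at most $\nu$ and vanishes at $t=1$. So $R$ is a polynomial of degree less than $\nu$, and $\sum_{t=0}^\nu(-1)^t\binom\nu tR(t)=0$. Our sum therefore equals $\nu R(1)-R(0)$. Finally,
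\begin{align*}
R(0)&=(2\nu-3)q(-1)=-\tfrac3{2\nu-1},\\
R(1)&=(\nu-1)\big(q'(1)-2q'(0)\big)\\
&=(\nu-1)\Big(\tfrac2{\nu(\nu-1)}-\tfrac3{2\nu-1}\big(\tfrac1\nu+\tfrac1{\nu-1}\big)\Big)=-\tfrac1\nu.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{2.2}]
The non--resonant pairs are covered by Theorem \ref{3.1}. For $(4,2)$ and $(10,3)$, it is shown in \cite[3.2 and 3.3]{CGS} that the product from \ref{3.1}, with one factor $\cC-\be_0$ omitted, induces an invariant $\Delta^k$.

Conversely, suppose that $(n,k)$ is resonant and $\Delta^k$ is Casimir constructible. By Lemma \ref{2.3} there is an admissible polynomial, and by \cite{GH} either $n$ is odd or $k\leq m$. If $k\neq m$, Propositions \ref{3.3} and \ref{3.6} give $(n,k)=(10,3)$. If $k=m\geq3$, the lemma above contradicts Proposition \ref{3.5}. This leaves only $(n,k)=(4,2)$.
\end{proof}

\subsection{The cube of the Laplacian in dimension six}\label{3.8}
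Let $n=6$ and $k=3$. The slots of levels $0,1,5,6$ have $\la_{i,j}=0$, while
$$
\la_{2,0}=\la_{3,1}=-2,\qquad\la_{1,1}=\la_{2,2}=4,\qquad\la_{3,0}=-6,\qquad\la_{2,1}=2.
$$
Let $F_0(x)$ be the product of the $x-\be_{i,j}$ over these six slots, so that $F_0(\be_0)=-3\cdot2^{14}$. The operator $T$ of \cite[3.3]{CGS} is defined by the property that $(\cC-\be_0)F_0(\cC)$ maps a section $Y^2Z^a\psi_a+\cdots$ of $\cT^1$ to $X^2Z^aT(\psi)_a$ modulo $\cT^6$.

We use the following facts on the ambient metric, see \cite{FG,CG,GJMS}. Its Euler field $X$ satisfies $\nabla X=\operatorname{id}$ and inserts trivially into the curvature $R_{ABCD}$. For $n=6$, its Ricci tensor vanishes to second order along the cone $|X|^2=0$. Homogeneous tensors along the cone are weighted tractors, the ambient connection induces the tractor connection, and $R_{ABCD}$ projects onto $W_{abcd}$. Any function $f$ has an extension which is homogeneous of degree zero and satisfies $\tilde\Delta f=O(|X|^4)$. We mark ambient operators by a tilde where necessary, and use $[\nabla_A,\nabla_B]v^C=R_{AB}{}^C{}_Dv^D$.

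Put $\mathcal R_{AB}=R_{ACDE}R_B{}^{CDE}$, and define an invariant endomorphism of $\cT$ by
$$
\Phi(s)_{ABC}=2X_{(A}X_B\mathcal R_{C)}{}^DX^EX^Fs_{DEF}.
$$

\begin{thm*}
On every conformal manifold of dimension six, the following hold.

(1) $T(df)_a=2^{15}\,W_{acde}W^{bcde}\nabla_bf$. In Riemannian signature, $T\circ d$ therefore vanishes if and only if the structure is locally conformally flat.

(2) For $\hat\cC=\cC+\Phi$, the operator $(\hat\cC-\be_0)^2F_0(\hat\cC)$ induces an invariant operator $\Ga(\ce)\to\Ga(\ce[-6])$ whose principal part is a non--zero multiple of $\Delta^3$.
\end{thm*}
\begin{proof}
(1) We write ambient symmetric tensors as polynomials in $\mathbf Z^A$, identify $X$ with $X_A\mathbf Z^A$, and put $\partial_A=\partial/\partial\mathbf Z^A$ and $\iota=X^A\partial_A$. On cubic polynomials,
$$
\tilde\D\iota-X\widetilde{\dv}-3=\mathbf Z^A\partial^B(X_B\nabla_A-X_A\nabla_B).
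$$
This acts tangentially along the cone; it is built from the double--$D$ operator of \cite{CG}, compare \cite{S}. In a scale, and on weight $-3$, it equals
$$
-3(Y\partial_Y-X\partial_X)-\textstyle\sum_\alpha\ph^\alpha\bullet\nabla^\cT_{\xi_\alpha}.
$$
So it acts on $\cT$, and by \eqref{cas} it differs from $\cK$ by an invariant bundle map which is a constant on each slot. Since the top slot generates $\cT$ under $\mathfrak p_+$, all these constants agree.

Put $S=\tilde\D^3f$. Homogeneity gives $\iota\tilde\D^rf=-r(r-1)\tilde\D^{r-1}f$. Hence $\tilde\D\iota S=-6S$ and $S\equiv6Y^2Z^a\nabla_af$ modulo $\cT^2$. As $\cK S$ and all multiples of $X$ lie in $\Ga(\cT^2)$, this fixes the constant:
$$
\cK=\tilde\D\iota-X\widetilde{\dv}+6.
$$

Put $H=\mathbf Z^A\mathbf Z^BR_{ACBD}\nabla^C\nabla^Df$. We commute derivatives as in \cite{GP}, using that the Ricci tensor and its first derivative vanish on the cone. There we obtain
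\begin{align*}
\widetilde{\dv}\,S&=\mathbf Z^A\mathbf Z^B\nabla^C(\nabla_C\nabla_A\nabla_B+2\nabla_A\nabla_B\nabla_C)f=3\tilde\D^2\tilde\Delta f-4H,\\
\widetilde{\dv}\,H&=2\mathbf Z^BR_{ACBD}\nabla^A\nabla^C\nabla^Df=-\mathbf Z^B\mathcal R_B{}^E\nabla_Ef.
\end{align*}
On the cone $\tilde\D^2\tilde\Delta f$ is a multiple of $X^2$, so $\cK S\equiv4XH$ modulo $\cT^6$. Next, $\iota H=0$ and $H$ has weight $-4$. So on the cone $\tilde\D\iota(XH)=2XH$ and $\widetilde{\dv}(XH)=6H+X\widetilde{\dv}H$, whence $\cK(XH)=2XH-X^2\widetilde{\dv}H$. The section $s_f=\frac16(S-2XH)$ thus satisfies $s_f\equiv Y^2Z^a\nabla_af$ modulo $\cT^2$ and
\begin{equation}\label{six}
(\cC-\be_0)s_f\equiv-\tfrac23X^2Z^aW_{acde}W^{bcde}\nabla_bf\quad\text{modulo }\cT^6.
\end{equation}
Multiplying by $F_0(\be_0)$ gives the formula for $T(df)$. The last claim follows because the trace of $W_{acde}W^{bcde}$ is $|W|^2$.

(2) The map $\Phi$ vanishes on $\cT^2$ and has values in $\cT^5$. Modulo $\cT^6$, the section $\Phi(s_f)$ is the negative of the right hand side of \eqref{six}. Hence $(\hat\cC-\be_0)s_f\in\Ga(\cT^6)$. If $s$ has top component $f$, then $(\hat\cC-\be_0)s-6s_f\in\Ga(\cT^2)$. Moreover, $(\hat\cC-\be_0)F_0(\hat\cC)$ maps $\Ga(\cT^2)$ to $\Ga(\cT^6)$. So $(\hat\cC-\be_0)^2F_0(\hat\cC)$ has values in $\Ga(\cT^6)$.

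The tractor metric pairs $\cT$ with itself into $\ce[-6]$, and $\Phi$ is symmetric for this pairing. By \eqref{cas}, $\cC$ is formally self--adjoint, since $\be_{i,j}=\be_{k-j,k-i}$, one--forms act by skew symmetric maps, and $\Rho$ is symmetric. As $\cT^1$ is the annihilator of $\cT^6$, our operator therefore vanishes on $\Ga(\cT^1)$.

The principal part can be computed on flat space, where $\Phi=0$. There we need the corner entry of $\cK^2\prod(\cK+\la_{i,j})$, the product being over the six slots above, for the triangular matrix from the proof of Theorem \ref{3.1}. This entry is a sum over the five paths from $(0,0)$ to $(3,3)$. Each path contributes the product of its off--diagonal entries, times the divided difference of the polynomial at its diagonal entries. That divided difference is the second elementary symmetric function of the three numbers $\la_{i,j}$ not on the path. With $\gamma_1=\frac16$, $\gamma_2=\frac5{24}$ and $\gamma_3=\frac9{40}$, the sum is
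$$
\gamma_1\big(32\gamma_2\gamma_3-32\gamma_2^2-40\gamma_1\gamma_2+28\gamma_1^2\big)=-\tfrac1{12},
$$
which is non--zero.
\end{proof}

\end{document}
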